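\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title[Nonamenability without free subgroups]{Nonamenability without free subgroups in automorphism groups of subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphism group of every full shift on at least two letters has a finitely generated subgroup which is nonamenable and contains no nonabelian free group. This answers a question of Salo. We also construct a subshift of polynomial word complexity whose entire automorphism group has these two properties. Thus the version of the Tits alternative proposed by Cyr and Kra for zero entropy subshifts is false.

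Free subgroups are excluded by applying the bound of Pavlov and Schmieding on the number of automorphisms of a given range, uniformly, to a Cantor set of subshifts of quadratic complexity. Nonamenability comes from the interaction between the members of this family, and a reversible Turing machine transfers the example to the full shift.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{subshift} is a closed set $X \subset \mathcal{A}^{\zz}$, with $\mathcal{A}$ finite, which is preserved by the shift map $\sigma$. Its \textbf{word complexity} $c_n(X)$ counts the words of length $n$ seen in its points. The self-homeomorphisms of $X$ commuting with $\sigma$ are its \textbf{automorphisms}, and they form a countable group $\Aut(X,\sigma)$.

Throughout, `free' means `free and nonabelian'. A group with a free subgroup is nonamenable, and the \textbf{von Neumann problem} asks about the converse. The converse fails in general (\cite{Ol}), even for residually finite groups (\cite{Er}), but it holds for linear groups by the Tits alternative. We study the problem for groups of automorphisms of subshifts. Here is some of what is known about amenability and free subgroups in that setting.

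\begin{enumerate}
\item $X$ an infinite mixing shift of finite type $\Longrightarrow$ $\Aut(X,\sigma)$ is residually finite and has a free subgroup (\cite{BLR})
\item $X$ an infinite full shift $\Longrightarrow$ some finitely generated subgroup of $\Aut(X,\sigma)$ has no free subgroup and is not virtually solvable (\cite{Sa})
\item $\liminf c_n(X)/n^2 = 0$ $\Longrightarrow$ $\Aut(X,\sigma)$ has no free subgroup (\cite{CKslow})
\item $c_n(X) = o(n^2/\log n)$ $\Longrightarrow$ $\Aut(X,\sigma)$ is amenable (\cite{PS}, improving \cite{CKslow})
\item $X$ minimal and $\log c_n(X) = o(n^{\beta})$ for some $\beta < 1/2$ $\Longrightarrow$ $\Aut(X,\sigma)$ is amenable (\cite{CKstretch})
\end{enumerate}

The group constructed for (2) is amenable, and Salo asked (\cite[Question 1]{Sa}) whether the automorphism group of a full shift has a finitely generated nonamenable subgroup without free subgroups. Our first result is that it does.

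\begin{theorem}\label{mainfull}
If $Z$ is a full shift on at least two letters, or any infinite mixing shift of finite type, then $\Aut(Z,\sigma)$ has a finitely generated nonamenable subgroup which contains no free subgroup.
\end{theorem}

At the other end of the complexity scale, Cyr and Kra (\cite[Section 1]{CKslow}) proposed that for every subshift of zero entropy, $\Aut(X,\sigma)$ either is amenable or has a free subgroup. They noted that they could not rule this alternative out even for arbitrary subshifts. Our second result rules it out.

\begin{theorem}\label{mainpoly}
There is a subshift $X$, with $c_n(X)$ bounded by a polynomial in $n$, for which $\Aut(X,\sigma)$ is nonamenable and contains no free subgroup.
\end{theorem}

To exclude free subgroups we use the bound behind (4). Pavlov and Schmieding observed that an automorphism is determined by what it does to the few `branch words' issuing from special words. This bounds the number of automorphisms of a given range in terms of $c_{n+1} - c_n$ (Theorem~\ref{PSbound}). The complexity of our subshift $X$ is much too large for that bound to be useful directly. However, $X$ is a union of subshifts $X_\omega$ of uniformly quadratic complexity, each of which therefore has only $e^{O(R \log R)}$ automorphisms of range $R$. For the automorphisms that matter, a random product of $T$ factors has range $O(T^{2/3})$, so the bound forces a relation on each $X_\omega$. Because the bound depends only on complexity, the lengths of these relations are bounded independently of $\omega$, and they can be combined into one relation valid on all of $X$. The device of shortening the range by a random walk estimate is due to Matte Bon (\cite{MB}), who used it for topological full groups.

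Amenability, unlike absence of free subgroups, need not pass from the pieces to their union. We find a subgroup of $\Aut(X,\sigma)$ which is a limit of groups $G_j$, where $G_{j+1}$ contains a direct power $G_j^m$. Taking the power multiplies a small spectral gap by about $m$, while the inclusion loses only a factor independent of $m$. For large $m$ the gap survives in the limit. This balance of gain against loss is in the spirit of Dinur's gap amplification (\cite{Di}).

The obvious extension of this subgroup to the full shift has free subgroups, so Theorem~\ref{mainfull} needs one more step. We build a reversible Turing machine which writes out the underlying sequences of our example, whatever the initial contents of its tape. It is a variant of the SMART machine of Cassaigne, Ollinger and Torres-Avil\'es (\cite{COT}), altered to carry data along with its head in the manner of the counter of Seiferas and Vit\'anyi (\cite{SV}). We then run it on `conveyor belts', as in \cite{BKS}, \cite{CS} and \cite{Sa}.

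\section{Definitions/preliminaries}

\subsection{Symbolic dynamics}

The shift is given by $(\sigma x)(n) = x(n+1)$. We write $L_n(X)$ for the set of words of length $n$ occurring in points of $X$, so that $c_n(X) = |L_n(X)|$, and we put $L(X) = \bigcup_n L_n(X)$.

\begin{definition}
An automorphism $\phi$ has \textbf{range $R$} if $(\phi x)(0)$ depends only on $x([-R,R])$. The set of automorphisms of $X$ with range $R$ is denoted by $\Aut_R(X,\sigma)$.
\end{definition}

Every automorphism has some range, and ranges add under composition. We use the branch word bound in the following form.

\begin{theorem}[\cite{PS}, Theorem 3.2]\label{PSbound}
If $X \subset \mathcal{A}^{\zz}$ is a subshift with no isolated periodic points, then for every $n$,
\[
|\Aut_{\lfloor (n-1)/2 \rfloor}(X,\sigma)| \leq \big(c_{1+c_n(X)}(X)\big)^{2|\mathcal{A}|(c_{n+1}(X) - c_n(X))}.
\]
\end{theorem}

By the next result, it suffices to prove Theorem~\ref{mainfull} for a single full shift.

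\begin{theorem}[\cite{KR}]\label{KimRoush}
The automorphism group of any full shift embeds in the automorphism group of any infinite mixing shift of finite type.
\end{theorem}

\subsection{Group theory}

We recall two facts about a free group $F$. Every nontrivial normal subgroup of $F$ contains a free group of rank two. Also, finitely many nontrivial normal subgroups of $F$ have nontrivial intersection, since two with trivial intersection would commute and give a copy of $\zz^2$ in $F$.

\begin{definition}
A countable group $G$ is \textbf{amenable} if there are unit vectors $\xi_n \in \ell^2(G)$ with $\|g\xi_n - \xi_n\| \to 0$ for all $g \in G$, where $G$ acts by left translation.
\end{definition}

Amenability passes to subgroups and quotients. For groups generated by two finite subgroups it can be measured by a single number.

\begin{definition}
Let $H_1, H_2$ be finite groups and let $G$ be a quotient of $H_1 * H_2$. Let $\Pi_i = |H_i|^{-1} \sum_{h \in H_i} h$ be the orthogonal projection of $\ell^2(G)$ onto the $H_i$-fixed vectors. We define $\alpha(G) = \|\Pi_1 \Pi_2\| \in [0,1]$.
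\end{definition}

We have $\alpha(G) = 1$ exactly when there are $H_1$-fixed unit vectors arbitrarily close to being $H_2$-fixed. Hence $\alpha(G) = 1$ if and only if $G$ is amenable.

\begin{lemma}\label{limit}
Let $N_0 \subset N_1 \subset \cdots$ be normal subgroups of $H_1 * H_2$, let $G_j$ be the quotient by $N_j$, and let $G$ be the quotient by $\bigcup_j N_j$. Then $\alpha(G) \leq \sup_j \alpha(G_j)$.
\end{lemma}

\begin{proof}
Let $e_n(G)$ be the coefficient of the identity in the element $(\Pi_1\Pi_2\Pi_1)^n$ of the group ring of $G$. The operator $\Pi_1\Pi_2\Pi_1$ is positive with norm $\alpha(G)^2$, and the canonical trace is faithful, so $\alpha(G)^2 = \lim_n e_n(G)^{1/n}$. For fixed $n$ only finitely many words are involved, so $e_n(G) = e_n(G_j) \leq \alpha(G_j)^{2n}$ for large $j$.
\end{proof}

\subsection{Random walks}

We need two classical estimates.

\begin{theorem}[\cite{Ca}, \cite{Va}]\label{CV}
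For a Markov chain on a countable set with symmetric transition probabilities, the probability of going from $x$ to $x'$ in $n \geq 1$ steps is at most $2e^{-d(x,x')^2/2n}$, where $d$ is the distance in the graph of possible transitions.
\end{theorem}

\begin{theorem}[\cite{Ke}]\label{Kesten}
For simple random walk on the free group of rank two, the probability of being at any given element after $n$ steps is at most $(\sqrt{3}/2)^n$.
\end{theorem}

\section{A subshift for which $\Aut(X,\sigma)$ has no free subgroup}\label{nofree}

In this section we define the subshift of Theorem~\ref{mainpoly} and show that its automorphism group has no free subgroup. The construction depends on an integer $m \geq 3$, which will be chosen in Section~\ref{nonamen}.

Let $\Lambda$ be a set of $m$ \textbf{colors}, and let $\mathcal{A} = \Lambda \sqcup \{\la,\lb\}$. For $\lambda \in \Lambda$, define a substitution by
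\[
\tau_\lambda(\la) = \la\,\la\lambda\lb, \qquad \tau_\lambda(\lb) = \la\lambda\lb\,\lb, \qquad \tau_\lambda(\gamma) = \gamma \quad (\gamma \in \Lambda).
\]
Thus $\tau_\lambda$ inserts the triple $\la\lambda\lb$ after each $\la$ and before each $\lb$. We call the inserted letters \textbf{new} and the others \textbf{old}. For $z \in \mathcal{A}^{\zz}$, we position $\tau_\lambda(z)$ so that the image of $z(0)$ starts at $0$. For $Z \subset \mathcal{A}^\zz$, we write $\tau_\lambda[Z]$ for the set of all shifts of the sequences $\tau_\lambda(z)$ with $z \in Z$.

Let $Y_0$ be the set of sequences in which no two colors are adjacent, and put
\[
Y_{j+1} = \bigcup_{\lambda \in \Lambda} \tau_\lambda[Y_j], \qquad Y = \bigcap_{j \geq 0} Y_j.
\]
Since $Y_1 \subset Y_0$, the $Y_j$ form a decreasing sequence of subshifts.

\begin{lemma}\label{recog}
If $x$ is a shift of $\tau_\lambda(x')$ with $x' \in Y_0$, then the new letters of $x$ are exactly those lying in an occurrence of a word $\la\gamma\lb$ with $\gamma \in \Lambda$. Consequently $x$ determines $\lambda$, the sequence $x'$ up to a shift, and the locations of the blocks $\tau_\lambda(x'(i))$. Every periodic point of $Y_j$ has least period greater than $j$.
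\end{lemma}

\begin{proof}
An old $\la$ is always followed by a new $\la$, so an $\la$ followed by a color begins an inserted triple. This proves the first statement. Inserted triples exist because $x' \in Y_0$; they display $\lambda$, and deleting them leaves $x'$. If $x$ has period $p$, then so does its set of new positions, and so $x'$ has a period smaller than $p$. The last statement follows by induction on $j$.
\end{proof}

In particular $Y$ has no periodic points. Let $\Omega = \Lambda^{\mathbb{N}}$. Applying Lemma~\ref{recog} repeatedly, we see that $Y$ is the disjoint union of the subshifts
\[
Y_\omega = \bigcap_{k \geq 1} \tau_{\omega_1} \cdots \tau_{\omega_k}[Y_0], \qquad \omega \in \Omega.
\]
The index $\omega$ of a point $y \in Y$ depends continuously on $y$. Two points of $Y$ which agree on a left half-line have the same index: they display the same $\omega_1$, and after deleting the new letters and aligning, they again agree on a left half-line.

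For fixed $\omega$, let $u_k$ and $v_k$ be the images of $\la$ and $\lb$ under $\tau_{\omega_1} \cdots \tau_{\omega_k}$. Then
\begin{equation}\label{blocks}
u_{k+1} = u_k\, u_k\, \omega_{k+1}\, v_k, \qquad v_{k+1} = u_k\, \omega_{k+1}\, v_k\, v_k.
\end{equation}
The words $u_k$ and $v_k$ have a common length $\ell_k$, with $\ell_0 = 1$ and $\ell_{k+1} = 3\ell_k + 1$. Both words in (\ref{blocks}) begin with $u_k$ and end with $v_k$. So for each color $\gamma$ there is a sequence $z_{\omega,\gamma}$ having $\gamma$ at the origin, preceded by $v_k$ and followed by $u_k$ for every $k$. It lies in $Y_0$ and equals $\tau_{\omega_1}(z_{\omega',\gamma})$ for $\omega' = (\omega_2, \omega_3, \ldots)$, so it lies in $Y_\omega$.

\begin{lemma}\label{language}
For all $\omega$ and $n$, we have $c_n(Y_\omega) \leq 31mn$ and $c_n(Y) \leq 31m^3 n^{1 + \log_3 m}$. Every word of $L(Y)$ occurs in $u_k$ for some $\omega$ and $k$, and therefore occurs at least twice in some $z_{\omega,\gamma}$.
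\end{lemma}

\begin{proof}
Let $k$ be minimal with $n \leq \ell_k$, so that $3^k \leq \ell_k \leq 3n$. A point of $Y_\omega$ is a concatenation of copies of $u_{k+1}$ and $v_{k+1}$ and of isolated colors. Hence a word of $L_n(Y_\omega)$ occurs in $u_{k+1}$, in $v_{k+1}$, in $v_k u_k$, or in $v_k \gamma u_k$ for some color $\gamma$. All four occur in $u_{k+1} u_{k+1} \gamma v_{k+1}$, which is the word $u_{k+2}$ for an index beginning with $\omega_1, \ldots, \omega_{k+1}, \gamma$. Its length is $9\ell_k + 4 \leq 31n$. There are $m$ such words for each $\omega$, and at most $m^{k+2} \leq m^3 n^{\log_3 m}$ in all. The last assertion follows from (\ref{blocks}).
\end{proof}

We next show that $\Aut(Y,\sigma)$ is small. As in \cite{DDMP}, we follow its action on asymptotic pairs, which are the limits of special words.

\begin{lemma}\label{pairs}
If distinct points $y, \tilde{y} \in Y$ differ in only finitely many places, then $y = \sigma^n z_{\omega,\gamma}$ and $\tilde{y} = \sigma^n z_{\omega,\tilde{\gamma}}$ for some $n$, $\omega$, $\gamma$ and $\tilde{\gamma}$.
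\end{lemma}

\begin{proof}
Call a pair of points of $Y$ \emph{split} if they agree at all negative coordinates and differ at $0$. After shifting, we may assume that $(y,\tilde{y})$ is split.

The two points of any split pair $(x,\tilde{x})$ have the same blocks far to the left, by Lemma~\ref{recog}. Hence $x = \sigma^e \tau_\lambda(x')$ and $\tilde{x} = \sigma^e \tau_\lambda(\tilde{x}')$ for some $\lambda$, some $e$, and some split pair $(x',\tilde{x}')$. If $\{x'(0), \tilde{x}'(0)\} = \{\la,\lb\}$, then $e = 1$ and $\{x(0),\tilde{x}(0)\} = \{\la,\lambda\}$. Otherwise one of $x'(0), \tilde{x}'(0)$ is a color, $e = 0$, and that color is one of $x(0), \tilde{x}(0)$. So in every split pair, one of the points has a color at the origin. Applying this to $(x',\tilde{x}')$, we see that the first case never occurs, and so $e = 0$ always.

It follows that there is $\omega$ such that, for every $k$, the pair $(y,\tilde{y})$ is the image under $\tau_{\omega_1} \cdots \tau_{\omega_{k+1}}$ of a split pair. The common letter at $-1$ of that pair is adjacent to a color, so it is $\la$ or $\lb$. Therefore, in each of $y$ and $\tilde{y}$, the word $v_k$ ends at $-1$ and is followed either by $u_k$ or by a color and then $u_k$. At least one of $y(0), \tilde{y}(0)$ is a color. If only one were, then agreement far to the right would make the one-sided sequence $\lim_k u_k$ eventually constant, contrary to (\ref{blocks}). So both are colors, which proves the lemma.
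\end{proof}

\begin{lemma}\label{autY}
Every finitely generated subgroup of $\Aut(Y,\sigma)$ is virtually abelian.
\end{lemma}

\begin{proof}
Let $\phi \in \Aut(Y,\sigma)$ have range $r$. For fixed $\omega$, the $m$ points $\phi(z_{\omega,\gamma})$ are distinct and agree outside $[-r,r]$. By Lemma~\ref{pairs}, any two of them differ in exactly one place, and so this place is the same for all pairs. Therefore
\begin{equation}\label{onz}
\phi(z_{\omega,\gamma}) = \sigma^{n(\omega)} z_{\bar{\phi}(\omega),\theta_\omega(\gamma)} \qquad (\gamma \in \Lambda),
\end{equation}
where $|n(\omega)| \leq r$ and $\theta_\omega$ is a permutation of $\Lambda$. Both $n(\omega)$ and $\theta_\omega$ can be read from the words $\phi(z_{\omega,\gamma})([-r,r])$, so they are locally constant in $\omega$. The map $\bar{\phi} : \Omega \to \Omega$ is continuous, and $\phi \mapsto \bar{\phi}$ is a homomorphism.

By (\ref{blocks}), for $j \geq 2$ the letter of $z_{\omega,\gamma}$ at position $2\ell_{j-1} + 1$ is $\omega_j$. It is preceded by $v_{j-2}$ and followed by $u_{j-2}$, just like the central letter of $z_{\omega,\omega_j}$. Since $\sigma^{-n(\omega)}\phi$ has range $2r$, comparing its outputs at these two places gives
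\begin{equation}\label{tail}
\bar{\phi}(\omega)_j = \theta_\omega(\omega_j) \quad \text{whenever } \ell_{j-2} \geq 2r.
\end{equation}

Let $W_k$ be the set of maps of the form $\omega \mapsto w\,\theta(\omega_{k+1})\,\theta(\omega_{k+2}) \cdots$, where the word $w \in \Lambda^k$ and the permutation $\theta$ depend only on $\omega_1, \ldots, \omega_k$. This set is finite and closed under composition. By (\ref{tail}) and continuity, $\bar{\phi} \in W_k$ for all large $k$. So in any finitely generated subgroup of $\Aut(Y,\sigma)$, the elements with $\bar{\phi} = \mathrm{id}$ form a subgroup of finite index.

If $\bar{\phi} = \mathrm{id}$, then varying one distant coordinate $\omega_j$ in (\ref{tail}) shows that every $\theta_\omega$ is trivial. By (\ref{onz}), $\phi$ then acts on the orbit of each $z_{\omega,\gamma}$ as a power of $\sigma$. The union of these orbits is dense by Lemma~\ref{language}, so any two such automorphisms commute.
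\end{proof}

We can now define $X$. Let $\Sigma = \{1,2,3,4\} \times \{+,-,\circ\}$, and let $S$ be the subshift of sequences over $\Sigma \cup \{*\}$ having at most one letter from $\Sigma$. That letter, if present, is called the \textbf{mark}. Put
\[
X = Y \times S, \qquad X_\omega = Y_\omega \times S.
\]
We identify the set of unmarked points of $X$ with $Y$. Since $c_n(S) = 12n+1$, Lemma~\ref{language} shows that $c_n(X)$ is bounded by a polynomial, and that $c_n(X_\omega) \leq 403mn^2$ for every $\omega$.

\begin{lemma}\label{count}
There is a constant $C$, depending only on $m$, such that for all $\omega \in \Omega$ and $R \geq 2$,
\[
|\Aut_R(X_\omega,\sigma)| \leq e^{CR\log R}.
\]
\end{lemma}

\begin{proof}
Write $c_n = c_n(X_\omega)$ and $N = 2R+1$. The $N$ differences $c_{n+1} - c_n$ with $N \leq n < 2N$ sum to at most $c_{2N} \leq 1612mN^2$, so one of them is at most $1612mN$. For this $n$ we have $\lfloor (n-1)/2 \rfloor \geq R$, and $c_{1+c_n}$ is bounded by a polynomial in $m$ and $N$. Since $X_\omega$ has no periodic points, Theorem~\ref{PSbound} gives the result.
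\end{proof}

\begin{theorem}\label{nofreethm}
The group $\Aut(X,\sigma)$ has no free subgroup.
\end{theorem}

\begin{proof}
Every automorphism of $X$ maps $Y$ into $Y$. Otherwise some word of $L(Y)$ would produce a mark, and a point of $Y$ containing that word twice would be sent to a point with two marks. So restriction gives a homomorphism $\Aut(X,\sigma) \to \Aut(Y,\sigma)$.

Suppose that $\Aut(X,\sigma)$ has a free subgroup. By Lemma~\ref{autY}, restriction is not injective on it. Hence there is a free subgroup $F = \langle g,h \rangle$ of rank two which fixes $Y$ pointwise. Let $r \geq 1$ be a range for $g^{\pm 1}$ and $h^{\pm 1}$. Each of these four maps sends marked points to marked points, and changes only letters within distance $r$ of the mark. In particular it moves the mark by at most $r$, and it preserves every $X_\omega$.

Let $s_1, \ldots, s_T$ be independent and uniformly distributed in $\{g^{\pm 1}, h^{\pm 1}\}$, and put $w_i = s_i \cdots s_1$ and $\delta = rT^{2/3}$. Fix $\omega$, and let $x \in X_\omega$ have its mark at $0$. A point reachable from $x$ in at most $T$ steps agrees with $x$ outside $[-rT,rT]$, so there are at most $c_{2rT+1}(X_\omega)$ such points. Those whose mark lies outside $[-\delta,\delta]$ are more than $T^{2/3}$ steps from $x$. By Theorem~\ref{CV}, the probability that some $w_i x$ with $i \leq T$ has its mark outside $[-\delta,\delta]$ is at most
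\[
2T\,c_{2rT+1}(X_\omega)\,e^{-T^{1/3}/2}.
\]
This event depends on $x$ only through $x([-2rT,2rT])$, for which there are at most $c_{4rT+1}(X_\omega)$ choices. So once $T$ exceeds a bound independent of $\omega$, the following holds with probability at least $1/2$: for every marked $x \in X_\omega$ and every $i \leq T$, the mark of $w_i x$ is within $\delta$ of the mark of $x$.

When this holds, $w_T$ changes only letters within $\delta + r$ of the initial mark. Moreover, by induction on $i$, the letters of $w_i x$ within $\delta + 2r$ of the initial mark are determined by the letters of $x$ in that same interval. Thus $(w_T x)(0)$ is determined by the letters of $x$ within $2\delta + 3r$ of the origin, and $w_T|_{X_\omega}$ has range $R = \lceil 5rT^{2/3} \rceil$. By Lemma~\ref{count}, there is $\phi \in \Aut(X_\omega,\sigma)$ with
\[
\mathbb{P}\big(w_T|_{X_\omega} = \phi\big) \geq \tfrac{1}{2} e^{-CR\log R}.
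\]
Fix $T$, independent of $\omega$, so large that the right side also exceeds $(\sqrt{3}/2)^T$. By Theorem~\ref{Kesten}, two different elements of $F$ of length at most $T$ restrict to $\phi$.

We have shown that for every $\omega$, some nontrivial element of $F$ of length at most $2T$ acts trivially on $X_\omega$. We finish as in \cite{Ne}. There are only finitely many nontrivial elements of length at most $2T$, so their normal closures in $F$ share a nontrivial element. That element acts trivially on every $X_\omega$, hence on $X$, which is a contradiction.
\end{proof}

\section{A nonamenable subgroup of $\Aut(X,\sigma)$}\label{nonamen}

In this section we complete the proof of Theorem~\ref{mainpoly}. We begin with the general inequality which drives the argument. For an element $s$ of a group $G$ and a set $E \subset \Lambda$, let $s^E \in G^\Lambda$ have coordinate $s$ on $E$ and trivial coordinates elsewhere.

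\begin{lemma}\label{amplify}
Let $G$ and $G'$ be quotients of $H_1 * H_2$, with $H_1$ and $H_2$ finite. Suppose that $G^\Lambda$ embeds in $G'$ in such a way that every $s^E$, with $s \in H_1 \cup H_2$ and $E \subset \Lambda$, is a product in $G'$ of at most $D$ elements of $H_1 \cup H_2$. Then
\[
1 - \alpha(G)^m \leq 100D^2\,\big(1 - \alpha(G')^2\big).
\]
\end{lemma}

\begin{proof}
Let $\eta > (1 - \alpha(G')^2)^{1/2}$. There is an $H_1$-fixed unit vector $\xi \in \ell^2(G')$ with $\|\xi - \Pi_2\xi\| \leq \eta$. Each element of $H_1 \cup H_2$ moves $\xi$ by at most $2\eta$, so each $s^E$ moves it by at most $2D\eta$.

Fix $i \in \{1,2\}$, and let $H_i^\Lambda$ act on $\ell^2(G')$ through $G^\Lambda$. Let $Q_i$ be the projection onto its fixed vectors. Choosing $s \in H_i$ and $E \subset \Lambda$ independently and uniformly, define
\[
\Theta = \mathbb{E}_{s,E}\, s^E = \mathbb{E}_s \prod_{\lambda \in \Lambda} \frac{1 + s^{\{\lambda\}}}{2}.
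\]
The projections $\mathbb{E}_s\, s^{\{\lambda\}}$ commute with each other and with $H_i^\Lambda$, and their product is $Q_i$. So $\ker Q_i$ is an orthogonal sum of $\Theta$-invariant subspaces, on each of which one of these projections vanishes. If $\mathbb{E}_s\, s^{\{\lambda\}}\zeta = 0$, then because the factors in the product are commuting contractions,
\[
\|\Theta\zeta\|^2 \leq \mathbb{E}_s \Big\| \frac{\zeta + s^{\{\lambda\}}\zeta}{2} \Big\|^2 = \frac{1}{2}\|\zeta\|^2.
\]
Thus $\Theta$ has norm at most $2^{-1/2}$ on $\ker Q_i$, and it is the identity on the range of $Q_i$. It follows that
\[
(1 - 2^{-1/2})\,\|\xi - Q_i\xi\| \leq \|\xi - \Theta\xi\| \leq 2D\eta,
\]
and so $\|\xi - Q_i\xi\| \leq 7D\eta$.

Any two orthogonal projections satisfy $\|Q_1 + Q_2\| \leq 1 + \|Q_1Q_2\|$. Hence
\[
\|Q_1Q_2\| \geq \langle (Q_1 + Q_2)\xi,\xi \rangle - 1 \geq 1 - 98D^2\eta^2.
\]
As a representation of $G^\Lambda$, the space $\ell^2(G')$ is a direct sum of copies of $\ell^2(G^\Lambda) = \ell^2(G)^{\otimes m}$. On each copy $Q_1Q_2$ acts as $(\Pi_1\Pi_2)^{\otimes m}$. So $\|Q_1Q_2\| = \alpha(G)^m$, and the lemma follows.
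\end{proof}

We apply this to groups which move a mark along a fixed sequence. Let $Z$ be a subshift over any finite alphabet $\mathcal{B}$, and regard $(z,p,s) \in Z \times \zz \times \Sigma$ as the sequence $z$ carrying the mark $s$ at position $p$. For $f : \mathcal{B} \to \Alt(\Sigma)$, define
\[
h_f(z,p,s) = \big(z,\,p,\,f(z(p))\,s\big).
\]
Let $t$ be the involution which exchanges $(z,p,(i,+))$ with $(z,p+1,(i,-))$ for all $z$, $p$, $i$, and fixes marks of type $\circ$.

\begin{definition}
We write $\GG(Z)$ for the group of permutations of $Z \times \zz \times \Sigma$ generated by $t$ and all the $h_f$. It is a quotient of $H_1 * H_2$, where $H_1 = \Alt(\Sigma)^{\mathcal{B}}$ and $H_2 = \zz/2\zz$.
\end{definition}

Let $U \subset Z$ be clopen. For $\pi \in \Alt(\Sigma)$, let $\pi_U$ apply $\pi$ to the mark when $\sigma^p z \in U$ and do nothing otherwise. For $d \geq 1$, let $t_{U,d}$ be the involution which exchanges $(z,p,(i,+))$ with $(z,p+d,(i,-))$ whenever $\sigma^p z \in U$. Every permutation of the three types $+,-,\circ$ acts on $\Sigma$ as an even permutation; we write $\rho$ for the one exchanging $+$ and $-$. The next lemma uses a well-known commutator trick (\cite{Ba}, \cite{BKS}, \cite{Sa}).

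\begin{lemma}\label{generate}
All of the maps $\pi_U$ and $t_{U,d}$ belong to $\GG(Z)$.
\end{lemma}

\begin{proof}
For fixed $U$, the set of $\pi$ with $\pi_U \in \GG(Z)$ is a normal subgroup of $\Alt(\Sigma)$, as one sees by conjugating by the $h_f$ with $f$ constant. Call $U$ \emph{good} if this subgroup is nontrivial, in which case it is all of $\Alt(\Sigma)$.

The element $\mu = \rho_Z t$ moves marks of type $+$ one step right, moves those of type $-$ one step left, and fixes those of type $\circ$. If $\pi$ is a $3$-cycle on marks of type $+$, then
\[
\mu^{-k}\,\pi_{\{z \,:\, z(0) = b\}}\,\mu^k = \pi_{\{z \,:\, z(k) = b\}},
\]
so the sets $\{z : z(k) = b\}$ are good. Since $[\pi_U,\pi'_V] = [\pi,\pi']_{U \cap V}$, intersections of good sets are good. So are disjoint unions, and therefore all clopen sets are good.

Conjugating $\mu$ by a permutation of the types gives $\nu \in \GG(Z)$ which fixes marks of type $+$ and moves those of type $-$ one step right. Then $t_{U,d} = \nu^d \rho_U \nu^{-d}$.
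\end{proof}

From now on $H_1 = \Alt(\Sigma)^{\mathcal{A}}$, $G_j = \GG(Y_j)$ and $G = \GG(Y)$. The set $Y \times \zz \times \Sigma$ is the set of marked points of $X$. Extended by the identity on unmarked points, the generators of $G$ become automorphisms of range $1$. So $G$ is a subgroup of $\Aut(X,\sigma)$.

Restriction gives surjections $G_j \to G_{j+1} \to G$. The effect of a product of $n$ generators on $(z,p,s)$ depends only on $s$ and $z([p-n,p+n])$, and $L_{2n+1}(Y_j) = L_{2n+1}(Y)$ for large $j$ by compactness. Therefore
\begin{equation}\label{dirlim}
\text{a word is trivial in } G \text{ if and only if it is trivial in some } G_j.
\end{equation}

\begin{lemma}\label{base}
The group $G_0$ is nonamenable.
\end{lemma}

\begin{proof}
We use a standard action of a free product on colored lines (compare \cite{EM}). For $\gamma \in \Lambda$, let $U_\gamma = \{z : z(1) = \gamma\}$ and $V_\gamma = \{z : z(-1) = \gamma\}$, and consider the involution $s_\gamma = \rho_{V_\gamma}\, t_{U_\gamma,2}\, \rho_{V_\gamma} \in G_0$. If $z(p+1) = \gamma \neq z(p-1)$, then $s_\gamma$ sends $(z,p,(1,+))$ to $(z,p+2,(1,+))$.

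Let $\gamma_1, \ldots, \gamma_n$ be colors with $\gamma_i \neq \gamma_{i+1}$. Define $z \in Y_0$ by $z(2i-1) = \gamma_i$ for $1 \leq i \leq n$, with all other letters equal to $\lb$. Then $s_{\gamma_n} \cdots s_{\gamma_1}$ carries the mark $(1,+)$ from $0$ to $2n$. So the $s_\gamma$ generate a free product of $m \geq 3$ groups of order two, which has a free subgroup.
\end{proof}

\begin{lemma}\label{power}
There is an integer $D \geq 1$, independent of both $m$ and $j$, such that the pair $G_j$, $G_{j+1}$ satisfies the hypothesis of Lemma~\ref{amplify}.
\end{lemma}

\begin{proof}
By Lemma~\ref{recog}, the sets $\tau_\lambda[Y_j]$ partition $Y_{j+1}$. If $x \in \tau_\lambda[Y_j]$, then numbering the old positions of $x$ in order by $\zz$ turns the old letters into a point $x' \in Y_j$. Let $(g_\lambda) \in G_j^\Lambda$ act on a mark at an old position of $x$ in the way that $g_\lambda$ acts on the corresponding mark over $x'$, and let it fix marks at new positions. The choice of numbering is irrelevant, since $G_j$ commutes with translation. Every $x' \in Y_j$ arises for every $\lambda$, so this is a faithful action of $G_j^\Lambda$ on $Y_{j+1} \times \zz \times \Sigma$. The elements $h_f^E$ and $t^E$ generate $G_j^\Lambda$, so it remains to write them as words of bounded length in the generators of $G_{j+1}$.

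Consecutive old positions of $x$ are at distance $1$, $4$ or $7$. Since $x'$ has no adjacent colors, every old position is within distance $3$ of the center of an inserted triple $\la\lambda\lb$.

Consider the alphabet $\mathcal{B} = \{\la,\lb,\mathrm{in},\mathrm{out}\} \times \Alt(\Sigma)$, which does not depend on $m$. In a sequence over $\mathcal{B}$, look at first coordinates, and call a position \emph{old} if it lies in no occurrence of $\la\,\mathrm{in}\,\lb$ or $\la\,\mathrm{out}\,\lb$. Call it \emph{active} if it is old and within distance $3$ of the center of an occurrence of $\la\,\mathrm{in}\,\lb$. Let $U(\pi)$ be the clopen set where $0$ is active and has second coordinate $\pi$. Let $V(d)$ be the clopen set where $0$ is active and the next old position is $d$. By Lemma~\ref{generate}, the two elements
\[
\prod_{\pi \in \Alt(\Sigma)} \pi_{U(\pi)} \qquad \text{and} \qquad t_{V(1),1}\; t_{V(4),4}\; t_{V(7),7}
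\]
lie in $\GG(\mathcal{B}^{\zz})$. Fix words in the generators representing them, and let $D$ bound their lengths.

Given $f : \mathcal{A} \to \Alt(\Sigma)$ and $E \subset \Lambda$, define $\chi : \mathcal{A} \to \mathcal{B}$ as follows. Its second coordinate is $f$. Its first coordinate fixes $\la$ and $\lb$, sends colors in $E$ to $\mathrm{in}$, and sends the other colors to $\mathrm{out}$. In the two fixed words, replace each generator $h_{f'}$ by $h_{f' \circ \chi}$. The resulting words act on a mark over $x \in Y_{j+1}$ as the original ones act on the same mark over $\chi(x)$. For $x \in \tau_\lambda[Y_j]$, the active positions of $\chi(x)$ are the old positions of $x$ if $\lambda \in E$, and there are none if $\lambda \notin E$. So the resulting words represent $h_f^E$ and $t^E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainpoly}]
Let $D$ be as in Lemma~\ref{power}, put $K = 100D^2$, and fix $m = 4K$. Write $\beta_j = 1 - \alpha(G_j)^2$. By Lemmas~\ref{amplify} and \ref{power},
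\[
K\beta_{j+1} \geq 1 - (1 - \beta_j)^{2K} \geq 1 - e^{-2K\beta_j} \geq \min\{K\beta_j,\, 1/2\}.
\]
Hence $\beta_j \geq \min\{\beta_0,\, 1/(2K)\}$ for every $j$, and this number is positive by Lemma~\ref{base}. By (\ref{dirlim}) and Lemma~\ref{limit}, $\alpha(G) < 1$. So $G$ is nonamenable, and therefore so is $\Aut(X,\sigma)$. We saw in Section~\ref{nofree} that $X$ has polynomial complexity and that $\Aut(X,\sigma)$ has no free subgroup.
\end{proof}

\section{Realizing an extension of $G$ on a full shift}

In this section we prove Theorem~\ref{mainfull}. We keep the value of $m$ just chosen, so that $G$ is nonamenable and has no free subgroup. We first describe the machine.

A \textbf{tape of size $N \geq 2$} is a cycle with $N$ vertices and $N$ edges, with a color from $\Lambda$ on each vertex and a \textbf{digit} from $\{0,1,2\}$ on each edge. A \textbf{configuration} is a tape together with a head. The head sits on a vertex, faces one of the two adjacent edges, and is in one of the states $\pp_1, \pp_2, \qq_1, \qq_2$. Let $\mathcal{K}_N$ be the finite set of configurations of size $N$.

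In one step, the head reads the digit which it faces, rewrites that digit, changes state, acts, and outputs a letter of $\mathcal{A}$. The rules are as follows, with $i,j \in \{1,2\}$.
\[
\begin{array}{c|cc|cc|l|l}
\text{rule} & \text{state} & \text{digit} & \text{new state} & \text{new digit} & \text{action} & \text{output} \\ \hline
1 & \pp_i & 0 & \pp_1 & i & \text{turn; swap if } i = 1 & \la \\
2 & \pp_i & j & \qq_{3-i} & j & \text{turn} & \text{color} \\
3 & \qq_i & 0 & \pp_2 & i & \text{cross} & \la \\
4 & \qq_2 & j & \pp_j & 0 & \text{cross} & \lb \\
5 & \qq_1 & j & \qq_j & 0 & \text{turn; swap if } j = 1 & \lb
\end{array}
\]
To \emph{turn} is to stay on the same vertex and face the other way. To \emph{cross} is to move over the edge just read, keeping the same direction. To \emph{swap} is to exchange the colors at the two ends of the edge just read. The output of rule 2 is the color under the head.

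This defines a map $M : \mathcal{K}_N \to \mathcal{K}_N$. After a step, the edge just read is behind the head. Each of the twelve pairs (new state, new digit) appears exactly once in the table, so the step can be undone. Thus $M$ is a bijection, and $M^{-1}$ also reads and changes only the immediate surroundings of the head.

Write $\varepsilon(\kappa)$ for the output of the step taken from $\kappa$. The \textbf{trace} of $\kappa$ is the sequence $(\varepsilon(M^n\kappa))_{n \in \zz}$, and $\mathcal{T}_N$ is the set of traces of configurations of size $N$. The purpose of the machine is the following self-similarity, which involves all configurations and not just well-formed ones.

\begin{lemma}\label{machine}
For every $N \geq 2$, we have $\mathcal{T}_{N+1} = \bigcup_{\lambda \in \Lambda} \tau_\lambda[\mathcal{T}_N]$. In particular $\mathcal{T}_N \subset Y_{N-2}$.
\end{lemma}

\begin{proof}
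Rotating the cycle does not affect traces, so in this proof we identify configurations which differ by a rotation. We first record two maneuvers of three steps each. In both, the head is on a vertex of color $x$ and faces an edge with digit $0$, whose other end has color $y$.

\begin{itemize}
\item[(A)] If the state is $\pp_i$ and the edge behind the head has a nonzero digit, the machine applies rules 1, 2, 4. It outputs $\la y \lb$ if $i = 1$, and $\la x \lb$ if $i = 2$.
\item[(B)] If the state is $\qq_i$ and the edge beyond $y$ has a nonzero digit, the machine applies rules 3, 2, 5. It outputs $\la y \lb$.
\end{itemize}
The net effect of either maneuver is that the head crosses the edge, with its state, its direction and all digits unchanged, and that $x$ and $y$ are exchanged if $i = 1$.

Define $I_\lambda : \mathcal{K}_N \to \mathcal{K}_{N+1}$ by splicing in a vertex of color $\lambda$ next to the head, joined to the head's vertex by a new edge with digit $0$. The new vertex goes behind the head in the states $\pp_i$, and in front of it in the states $\qq_i$. We claim that the machine takes $I_\lambda(\kappa)$ to $I_\lambda(M\kappa)$, and that it outputs $\tau_\lambda(\varepsilon(\kappa))$ on the way.

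To check this, write the relevant part of $\kappa$ as $\overrightarrow{x}\,d\,y$. Here $d$ is the digit being read, $x$ and $y$ are the colors at the ends of its edge, and the arrow shows the position and direction of the head. In rules 1 and 5, let $x', y'$ be these two colors after the step from $\kappa$. According to the rule which applies to $\kappa$, the configuration $I_\lambda(\kappa)$ evolves as follows.
\[
\begin{array}{cccccc}
\text{rule 1:} & \lambda\,0\,\overrightarrow{x}\,0\,y & \xrightarrow{\ 1\ } & \lambda\,0\,\overleftarrow{x'}\,i\,y' & \xrightarrow{\mathrm{(A)}} & \overleftarrow{x'}\,0\,\lambda\,i\,y' \\[3pt]
\text{rule 2:} & \lambda\,0\,\overrightarrow{x}\,j\,y & \xrightarrow{\ 2\ } & \lambda\,0\,\overleftarrow{x}\,j\,y & & \\[3pt]
\text{rule 3:} & \overrightarrow{x}\,0\,\lambda\,0\,y & \xrightarrow{\ 3\ } & x\,i\,\overrightarrow{\lambda}\,0\,y & \xrightarrow{\mathrm{(A)}} & x\,i\,\lambda\,0\,\overrightarrow{y} \\[3pt]
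\text{rule 4:} & \overrightarrow{x}\,0\,\lambda\,j\,y & \xrightarrow{\mathrm{(B)}} & x\,0\,\overrightarrow{\lambda}\,j\,y & \xrightarrow{\ 4\ } & x\,0\,\lambda\,0\,\overrightarrow{y} \\[3pt]
\text{rule 5:} & \overrightarrow{x}\,0\,\lambda\,j\,y & \xrightarrow{\mathrm{(B)}} & \lambda\,0\,\overrightarrow{x}\,j\,y & \xrightarrow{\ 5\ } & \lambda\,0\,\overleftarrow{x'}\,0\,y'
\end{array}
\]
The four maneuvers are performed in the states $\pp_1$, $\pp_2$, $\qq_2$, $\qq_1$ respectively, and each outputs $\la\lambda\lb$. Every row ends at $I_\lambda(M\kappa)$. This proves the claim, and so the trace of $I_\lambda(\kappa)$ is the image under $\tau_\lambda$ of the trace of $\kappa$.

It remains to see that every orbit in $\mathcal{K}_{N+1}$ meets the image of some $I_\lambda$. These images consist of the configurations in a state $\pp_i$ with digit $0$ behind the head, and those in a state $\qq_i$ with digit $0$ in front. An orbit avoiding them never uses rule 3 or rule 4, so it never passes from a state $\qq_i$ to a state $\pp_j$. It therefore uses rule 2 at most once, and eventually uses only rule 1 or only rule 5. This is impossible, since rule 1 increases the number of nonzero digits and rule 5 decreases it.

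Finally, rule 2 is never used twice in a row, so $\mathcal{T}_2 \subset Y_0$. The last statement follows by induction.
\end{proof}

We let $H_1 * H_2$ act on $\mathcal{K}_N \times \Sigma$ with $M$ in the role of the shift. That is,
\[
h_f(\kappa,s) = \big(\kappa,\, f(\varepsilon(\kappa))\,s\big),
\]
and $t$ exchanges $(\kappa,(i,+))$ with $(M\kappa,(i,-))$ and fixes marks of type $\circ$. If $\kappa$ has trace $z$, then for every $w \in H_1 * H_2$,
\begin{equation}\label{compare}
w(z,0,s) = (z,p,s') \quad \Longrightarrow \quad w(\kappa,s) = (M^p\kappa, s').
\end{equation}
Let $\widetilde{G}$ be the resulting group of permutations of $\bigsqcup_{n \geq 1} \mathcal{K}_{2n} \times \Sigma$.

\begin{lemma}\label{extension}
There is a surjective homomorphism $\widetilde{G} \to G$ with locally finite kernel.
\end{lemma}

\begin{proof}
Let $w$ be a word of length $n$ which is nontrivial in $G$. Then $w(y,0,s) = (y,p,s')$ for some $y \in Y$ and $s \in \Sigma$, with $(p,s') \neq (0,s)$ and $|p| \leq n$. By Lemma~\ref{language}, $y([-n,n])$ occurs in some word $\tau_{\omega_1} \cdots \tau_{\omega_k}(\la)$. Choose an even $N \geq n + k + 3$. Every trace in $\mathcal{T}_{N-k}$ lies in $Y_1$ and so contains $\la$. By Lemma~\ref{machine}, some $\kappa \in \mathcal{K}_N$ therefore has a trace agreeing with $y$ on $[-n,n]$. That trace has least period greater than $n$, by Lemma~\ref{recog}. So (\ref{compare}) gives $w(\kappa,s) = (M^p\kappa,s') \neq (\kappa,s)$, and $w$ is nontrivial in $\widetilde{G}$. Hence sending generators to generators defines a surjection $\widetilde{G} \to G$.

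Now take finitely many words which are trivial in $G$. By (\ref{dirlim}), they are all trivial in some $G_j$. By Lemma~\ref{machine} and (\ref{compare}), they act trivially on $\mathcal{K}_N \times \Sigma$ for all $N \geq j+2$. So the subgroup of $\widetilde{G}$ which they generate acts faithfully on a finite set.
\end{proof}

The last ingredient is the conveyor belt construction. We give the details in the form needed here.

\begin{lemma}\label{belt}
The group $\widetilde{G}$ embeds in the automorphism group of a full shift.
\end{lemma}

\begin{proof}
Let $\Gamma = \Lambda \times \{0,1,2\}$. By pairing each vertex with the edge following it clockwise, we view a tape as a cyclic word over $\Gamma$. Let $\mathcal{H}$ be the finite set of \emph{head symbols}, each consisting of a row (top or bottom), a direction, a state of the machine, and an element of $\Sigma$. We use the alphabet
\[
\Delta = \Gamma \times \Gamma \times \big(\{\triangleright,\triangleleft\} \sqcup \mathcal{H}\big),
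\]
and call its first two coordinates the top and bottom rows.

In a point of $\Delta^{\zz}$, a \emph{zone} is a maximal interval on which the third coordinate reads $\triangleright \cdots \triangleright\, h\, \triangleleft \cdots \triangleleft$ with $h \in \mathcal{H}$; either run of arrows may be empty or infinite. Distinct zones are disjoint. In a zone of finite length $n$, read the top row from left to right and then the bottom row from right to left. This gives a tape of size $2n$, and the head symbol places a head on it and supplies an element of $\Sigma$. In this way the possible contents of the zone correspond bijectively to $\mathcal{K}_{2n} \times \Sigma$.

The points of $\Delta^{\zz}$ all of whose zones are finite form a dense shift-invariant set. On such a point, let $\widetilde{G}$ act on the contents of all zones at once, leaving the remaining sites alone. This does not alter the division into zones. Indeed, the site just left of a zone does not carry $\triangleright$. It cannot acquire $\triangleright$, because it either lies in no zone or is the last site of a zone. The same reasoning applies to $\triangleleft$ on the right. We therefore have an action of $\widetilde{G}$ commuting with $\sigma$, and it is faithful because all zone contents occur.

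A generator reads and changes only sites within distance $1$ of a head symbol, and those sites also reveal whether the head symbol is at an end of its zone. So each generator is given by a local rule, and extends continuously to $\Delta^{\zz}$. By density, the extensions satisfy all relations of $\widetilde{G}$. In particular they are automorphisms, and they generate a copy of $\widetilde{G}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainfull}]
The group $\widetilde{G}$ is generated by a finite group and an involution. By Lemma~\ref{extension} it has the nonamenable quotient $G$, so it is nonamenable. A free subgroup of $\widetilde{G}$ would meet the locally finite kernel trivially. It would then embed in $G \subset \Aut(X,\sigma)$, contradicting Theorem~\ref{nofreethm}. Finally, $\widetilde{G}$ embeds in $\Aut(Z,\sigma)$ by Lemma~\ref{belt} and Theorem~\ref{KimRoush}.
\end{proof}

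\begin{remark}
The subshift of Theorem~\ref{mainpoly} has $c_n(X) = O(n^{2 + \log_3 m})$, and we have made no attempt to minimize $m$. It is not transitive, and its decomposition into the pieces $X_\omega$ is essential to our proof. The argument therefore says nothing about whether a minimal subshift can have a nonamenable automorphism group.
\end{remark}

\begin{remark}
The element $\mu$ from the proof of Lemma~\ref{generate} has infinite order, so $\widetilde{G}$ is not periodic. We do not know whether the automorphism group of a full shift has a nonamenable periodic subgroup.
\end{remark}

\end{document}
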